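\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Right Tail of Ridgeless Risk for General Entry Laws:\\
Exact Rates and the Loss of Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Lu showed that, when $p/n\to\gamma\ne1$, the risk of ridgeless regression exceeds its limit by a fixed amount with probability $\exp\{-(|1-\gamma|/2+o(1))n\log n\}$. They assume that the entries of the design satisfy a log-Sobolev inequality and have a density that is bounded above, and bounded below near zero.

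We determine the logarithm of this probability up to $O(n)$ for every entry law with mean zero and variance one. This gives a necessary and sufficient condition for their rate, and a bounded density alone suffices. We then compute the logarithm up to $o(n)$ for a class that contains all bounded densities, with no further moment assumption. The term of order $n$ gives the dependence on the size of the deviation, and it is not universal. It takes its Gaussian value when $\gamma$ is near one, but departs from that value at a critical aspect ratio, even for uniformly distributed entries.
\end{abstract}

\section{Introduction}

The typical risk of minimum-norm least squares is well understood \citep{dobriban,bartlett,hastie}. For an $n\times p$ design with i.i.d.\ standardized entries and $p/n\to\gamma\ne1$, the conditional risk $R_n$ has a limit $r_\star$ that does not depend on the entry law. \citet[Theorem~2]{zhulu} studied how often the risk is much worse than this, and proved that
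\begin{equation}\label{eq:ZL}
\lim_{n\to\infty}\frac{1}{n\log n}\log\PP(R_n>r_\star+\delta)=-\frac{|1-\gamma|}{2},\qquad \delta>0.
\end{equation}
Their theorem requires a bounded density, a lower bound on the density near zero, and a log-Sobolev inequality. It therefore excludes every law that is not subgaussian. Moreover, at the precision of \eqref{eq:ZL} neither $\delta$ nor the entry law is visible. We address the following question.

\textit{For which entry laws does \eqref{eq:ZL} hold, what replaces it otherwise, and how does the probability depend on $\delta$ and on the law?}

Let $N=\max\{n,p\}$, $r=|n-p|$ and $d=\lim r/N\in(0,1)$. The answers involve the law only through the function
\[
\Phi(t)=\sup\Big\{\E\exp\Big(-\tfrac12\big(\textstyle\sum_jx_j\xi_j\big)^2\Big):\ \sum_jx_j^2=t\Big\},
\]
where the $\xi_j$ are independent entries and $x$ has any finite length.

First, for every law with mean zero and variance one, Theorem~\ref{thm:rate} gives
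\[
\log\PP(R_n>r_\star+\delta)=\sup_{0\le t\le n}\Big\{N\log\Phi(t)+\frac r2\log\frac{1+t}{1+n}\Big\}+O(n).
\]
Hence \eqref{eq:ZL} holds if and only if $\Phi(t)\le t^{-d/2+o(1)}$ as $t\to\infty$. Every bounded density satisfies this condition, so the log-Sobolev inequality and the lower bound on the density are both unnecessary.

Second, Theorem~\ref{thm:exact} identifies the term of order $n$. With $\ent$ the binary entropy, every law with a bounded density satisfies
\begin{equation}\label{eq:intro}
\log\PP(R_n>r_\star+\delta)=-\frac r2\log(r\delta)
+N\Big[\frac{d+\ent(d)}2+\log\sup_{t\ge0}(1+t)^{d/2}\Phi(t)\Big]+o(n).
\end{equation}
The theorem also covers unbounded densities and singular laws. It has a second formula for the case in which $\Phi$ is regularly varying and \eqref{eq:ZL} fails.

Third, the two theorems attach thresholds $d_\xi\le s_\xi$ to each law. For $d\le d_\xi$ the probability agrees with the Gaussian one up to $e^{o(n)}$. For $d_\xi<d<s_\xi$ it is larger by an exponential factor. For $d>s_\xi$ even \eqref{eq:ZL} is false. The uniform law satisfies all the hypotheses of \citet{zhulu} and has $0<d_\xi<1$.

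Several earlier results are related. For Gaussian entries, the tail of the smallest eigenvalue can be read from the Wishart density \citep{edelman}. By a Coulomb gas computation, \citet{texier} predicted the single-eigenvalue mechanism for the inverse trace and the Gaussian case $\gamma=2$ of \eqref{eq:intro}. Their exponent, $-\frac n2\log(n\delta)+n(\frac12+\log2)$, agrees with ours. For general entries, the least singular value bounds of \citet{rv09}, \citet{tikhomirov} and \citet{dabagia} stop at probabilities $e^{-cN}$. \citet{mourtada} reaches smaller probabilities under a small-ball condition, with an exponent that is sharp up to a constant factor. \citet{fey} found law-dependent rates for the smallest eigenvalue when one dimension is fixed or grows slowly.

We tilt the matrix by a Gaussian integral and split the integration variable into a sparse part and a diffuse part. This idea is adapted from the spherical integral method for the largest eigenvalue \citep{gh,agh,cdg}, where a sparse part also causes a loss of universality. Those works assume subgaussian entries. Here a determinant serves as the normalization, and a finite variance is enough. Our treatment of the remaining eigenvalues uses the bulk and hard-edge decomposition and the weighted pigeonhole argument of \citet{zhulu}, with new estimates for both regions.

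\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation and lists the standard estimates we use. Section~\ref{sec:rate} proves the $O(n)$ formula, and Section~\ref{sec:exact} proves the $o(n)$ formulas. Section~\ref{sec:phases} discusses the thresholds, examples and other interpolators. Section~\ref{sec:aux} proves the auxiliary lemmas.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Ridgeless regression and the inverse trace}

We use the model of \citet{zhulu}. Let $Y=X\beta+\varepsilon$, where $X\in\R^{n\times p}$ has i.i.d.\ entries distributed as $\xi$, $\varepsilon\sim N(0,I_n)$, $\E\beta=0$ and $\E\beta\beta^\top=\alpha^2I_p/p$. The three are independent. The risk of $\widehat\beta=X^+Y$ at an isotropic test point is $R_n=\E[|\widehat\beta-\beta|^2\mid X]$. Throughout, $\gamma_n=p/n\to\gamma\in(0,\infty)\setminus\{1\}$ and
\[
N=\max\{n,p\},\quad q=\min\{n,p\},\quad r=N-q,\quad
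d_n=\frac rN\to d=\frac{|1-\gamma|}{\max\{1,\gamma\}},\quad h=\lim\frac qr .
\]
Let $G$ be whichever of $X$ and $X^\top$ is $N\times q$. Put $W=G^\top G$, with \emph{unnormalized} eigenvalues $\lambda_1\le\dots\le\lambda_q$. When $G$ has full rank, which is almost sure if $\xi$ has no atoms,
\[
R_n=\alpha^2(1-\gamma_n^{-1})_++H_n,\qquad H_n=\Tr W^{-1}.
\]
The limiting risk is $r_\star=\alpha^2(1-\gamma^{-1})_++h$.

The spectral distribution of $W/n$ converges to a Marchenko--Pastur law $\mu$ with compact support in $(0,\infty)$ \citep{bai}. The classical formulas for its inverse and logarithmic moments read
\begin{equation}\label{eq:MP}
\frac qn\int u^{-1}\,d\mu(u)\to h,\qquad q\int\log(nu)\,d\mu(u)=\log\frac{N!}{r!}+o(n).
\end{equation}
Constants $c,C$ may depend on $\xi$, $\gamma$ and parameters that have been fixed. Estimates are asserted for large $n$.

\subsection{The distributional assumption}

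\begin{assumption}\label{ass}
$\E\xi=0$ and $\E\xi^2=1$.
\end{assumption}

The letter $g$ denotes a vector of independent copies of $\xi$, of whatever length is needed. Put
\[
\phi(x)=\E e^{-\ip xg^2/2},\qquad \Phi(t)=\sup_{|x|^2=t}\phi(x).
\]
The function $\Phi$ is nonincreasing. The central limit theorem gives $\Phi(t)\ge(1+t)^{-1/2}$, and equality holds for Gaussian entries. Define
\[
d_\xi=\inf_{t>0}\frac{-2\log\Phi(t)}{\log(1+t)},\qquad
s_\xi=\liminf_{t\to\infty}\frac{-2\log\Phi(t)}{\log(1+t)},\qquad
D=\sup_{t\ge0}(1+t)^{d/2}\Phi(t).
\]
Then $0\le d_\xi\le s_\xi\le1$. We have $D=1$ exactly when $d\le d_\xi$. Also, $D<\infty$ if $d<s_\xi$, and $D=\infty$ if $d>s_\xi$.

\subsection{Standard estimates}

For a random vector $S$ let $\mathcal L(S,\epsilon)=\sup_z\PP(|S-z|\le\epsilon)$, and put $Q(\epsilon)=\mathcal L(\xi,\epsilon)$. If $\xi$ has no atoms, then $Q(\epsilon)\to0$ as $\epsilon\to0$. In dimensions one and two, covering by unit balls gives $\sup_z\E e^{-|S-z|^2/2}\le C\mathcal L(S,1)$, which we use without comment.

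\begin{enumerate}
\item[(F1)] \citep[Corollary~1.4]{rv15} If $P$ is an orthogonal projection of rank $k$, then $\mathcal L(Pg,\epsilon\sqrt k)\le(CQ(\epsilon))^k$, with $C$ absolute.
\item[(F2)] (Kolmogorov--Rogozin; see \citealp{esseen}.) If $x$ has at least $k\ge1$ coordinates of modulus at least one, then $\mathcal L(\ip xg,1)\le Ck^{-1/2}$.
\item[(F3)] \citep{esseen} For $S\in\R^k$ with $k\le2$, we have $\mathcal L(S,\ell)\le C\ell^k\int_{|w|\le1/\ell}|\E e^{i\ip wS}|\,dw$. We combine this with an elementary fact: if $\xi$ has no atoms, its characteristic function satisfies $|\widehat\xi(w)|\le e^{-c_Lw^2}$ for $|w|\le L$, with $c_L>0$ for every $L$.
\item[(F4)] Let $f$ be bounded, monotone and Lipschitz on $[0,\infty)$, with $f'$ of bounded variation. Put $L_f(G)=n^{-1}\sum_if(\sqrt{\lambda_i/n})$. By the Mirsky and interlacing inequalities, $L_f$ is $(C/n)$-Lipschitz in the Frobenius norm and changes by at most $Ck/n$ under a perturbation of rank $k$. If the entries of $G$ are independent and each lies in some interval of length $2L$, then $\PP(|L_f-\E L_f|>\epsilon)\le e^{-cn^2}$ for large $n$, uniformly in the entry laws and the intervals. This is the argument of \citet{gz}: write $f$ as a difference of convex nondecreasing Lipschitz functions and apply Talagrand's convex concentration inequality to each.
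\end{enumerate}
Taking $x$ proportional to $(1,-1)$ for the lower bound, and using (F1) for the upper bound, we get
\begin{equation}\label{eq:PhiQ}
e^{-1}Q(t^{-1/2})^2\le\Phi(t)\le CQ(t^{-1/2}).
\end{equation}

\section{Large deviations of the right tail for every entry law}\label{sec:rate}

\subsection{The rate up to order $n$}

\begin{theorem}[Right tail for an arbitrary entry law]\label{thm:rate}
Under Assumption~\ref{ass}, for every fixed $\delta>0$,
\begin{equation}\label{eq:rate}
\PP(R_n>r_\star+\delta)=e^{O(n)}\,\Pi_n,\qquad
\Pi_n:=\sup_{0\le t\le n}\Big(\frac{1+t}{1+n}\Big)^{r/2}\Phi(t)^N .
\end{equation}
Consequently $(n\log n)^{-1}\log\PP(R_n>r_\star+\delta)$ has lower limit at least $-|1-\gamma|/2$ and upper limit
\[
-\tfrac12\min\big\{|1-\gamma|,\ s_\xi\max\{1,\gamma\}\big\}.
\]
In particular, \eqref{eq:ZL} holds if and only if $s_\xi\ge d$.
\end{theorem}

Here $e^{O(n)}$ is a factor between $e^{-Cn}$ and $e^{Cn}$. By \eqref{eq:PhiQ}, a bounded density gives $s_\xi=1$.

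The formula describes a cost paid in two stages. A combination of a few columns first shrinks by a factor of about $\sqrt{1+t}$, at cost $\Phi(t)^N$. It then falls within a bounded distance of the span of the other columns, which accounts for the other factor.

\subsection{Proof of Theorem~\ref{thm:rate}}

Laws with atoms are treated at the end of the proof. Until then, and in all lemmas and propositions, $\xi$ has no atoms. The matrix estimates use only the convergence of $N/n$ and $q/n$ to distinct positive limits, so they also apply with $q-1$ in place of $q$.

For fixed $\tau>0$ let $T=\tau N$, and define
\[
Z_T=(2\pi)^{-q/2}\det(W+I)^{1/2}\int_{\mathcal S_T}e^{-|Gx|^2/2}\,dx,\qquad
\mathcal S_T=\{x\in\R^q:T\le|x|^2\le2T+3N\}.
\]
We will show that $Z_T$ behaves like $e^{-T\lambda_1/2}$, and that its mean is, up to $e^{o(n)}$,
\[
\Psi_n(T)=\sup_{0\le t\le T}B\Big(\frac{1+t}{1+T}\Big)\Phi(t)^N,\qquad
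B(u)=\Big[\binom Nq u^r(1-u)^q\Big]^{1/2}\le1 .
\]
We need two properties of $\Psi_n$. For $N/r\le T\le T'$,
\begin{equation}\label{eq:mono}
\Big(\frac{1+T}{1+T'}\Big)^{r/2}\Psi_n(T)\le\Psi_n(T')\le\Psi_n(T).
\end{equation}
For the first inequality, keep $t$ fixed. For the second, keep the argument $u$ of $B$ fixed, which lowers $t$. If $u<1/(1+T)$ this is not possible, and we take $t=0$ and use that $B$ increases on $[0,r/N]$. Next,
\begin{equation}\label{eq:crude}
\Psi_n(\tau N)=e^{O(n)}\Pi_n,\qquad \Pi_n\ge(1+n)^{-r/2}.
\end{equation}
Indeed, $2^{-N/2}\Pi_n\le\Psi_n(n)\le2^{N/2}\Pi_n$, where for the lower bound we replace any $u>1/2$ by $1/2$. Then \eqref{eq:mono} applies.

The following four lemmas are proved in Section~\ref{sec:aux}. The first is an overcrowding estimate of the kind in \citet{nguyen} and \citet{zhulu}. It has no additive error and needs no tail assumption.

\begin{lemma}[Counting small eigenvalues]\label{lem:count}
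For all $1\le k\le q$ and $\epsilon>0$,
\begin{equation}\label{eq:count}
\PP(\lambda_k\le\epsilon^2N)\le C^{Nk}Q(\epsilon)^{rk}.
\end{equation}
For each fixed $A>0$,
\begin{equation}\label{eq:count2}
\PP\Big(\lambda_2\le A,\ \max_j(W^{-1})_{jj}\le\frac{\log^2n}{n}\Big)\le C^n\Big(\frac{\log^2n}{n}\Big)^{r}.
\end{equation}
\end{lemma}

Put $m=\lceil\log^2n\rceil$. Using \eqref{eq:count}, fix $c_0>0$ below the support of $\mu$ such that
\begin{equation}\label{eq:c0}
\PP(\lambda_m<c_0n)\le e^{-nm}.
\end{equation}

\begin{lemma}[The integral and the smallest eigenvalue]\label{lem:Z}
The following bounds are deterministic.
\begin{enumerate}
\item[(a)] $Z_T\ge c\exp\{-\lambda_1(\sqrt T+1)^2/2\}$.
\item[(b)] If $\lambda_1\le4/\tau$ and $\lambda_m\ge c_0n$, then $Z_T\le e^{-T\lambda_1/2+o(n)}$.
\item[(c)] If $\lambda_1>4/\tau$, then $Z_T\le e^{-N}2^{q/2}Z_{T/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Reduction to one row]\label{lem:det}
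Let $\Theta$ be a diagonal $q\times q$ matrix with diagonal entries in $(0,1]$. For $x\in\R^q$ put $\phi_\Theta(x)=\E[\max\{1,|\Theta g|/\sqrt q\}\,e^{-\ip xg^2/2}]$. Then
\[
F(x):=\E\big[\det(W+I)^{1/2}e^{-|Gx|^2/2}\big]\le C\Big(\frac{N!}{r!}\Big)^{1/2}\frac{\phi_\Theta(x)^N}{\det\Theta}.
\]
\end{lemma}

To estimate one row, we split $x$ into a sparse part and a diffuse part. Fix $K,M\ge1$, and let $x$ be a vector of any length with $1+|x|^2\le Kn$. Remove its coordinates in decreasing order of modulus until the remaining vector $y$ satisfies
\[
\|y\|_\infty\le\min\{M,\sqrt V/\log n\},\qquad V:=1+|y|^2.
\]
Let $v\in\R^k$ be the removed part, and put $t=|v|^2/V$, so that $(1+t)V=1+|x|^2$. Once the coordinates above $M$ are gone, each removal multiplies $V$ by at most $1-\log^{-2}n$. Hence
\begin{equation}\label{eq:k}
k\le\#\{j:|x_j|>M\}+2\log^3n .
\end{equation}
Finally set
\[
\Delta(x)=\max_{0\le\theta\le1}(1+\theta^2t)^{d_n/2}\phi(\theta v/\sqrt V)\ge1 .
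\]

\begin{lemma}[One-row estimate]\label{lem:row}
For fixed $K$ and $M$, uniformly in $x$,
\[
\phi(x)\le(1+o(1))\,V^{-1/2}(1+t)^{-d_n/2}\Delta(x).
\]
Suppose $x\in\R^q$, and let $\Theta$ equal $(1+t)^{-1/2}$ on the removed coordinates and $1$ on the others. Then the same bound holds for $\phi_\Theta(x)$, with $1+2\sqrt{k/q}+o(1)$ in place of $1+o(1)$.
\end{lemma}

\subsubsection{Lower bound: a sparse vector with a diffuse correction}

For $\epsilon>0$ let
\[
\mathcal G_\epsilon=\{\lambda_m\ge c_0n,\ H_n\ge\lambda_1^{-1}+h-\epsilon\}.
\]

\begin{proposition}\label{prop:lower}
For fixed $\tau,\epsilon>0$, we have $\E[Z_T;\mathcal G_\epsilon]\ge e^{-o(n)}\Psi_n(T)$.
\end{proposition}

\begin{proof}
\emph{A sparse near-maximizer.}
Choose $x^*$ with $|x^*|^2\le T$ and $B(\frac{1+|x^*|^2}{1+T})\phi(x^*)^N\ge\Psi_n(T)/2$. By \eqref{eq:crude}, $\phi(x^*)\ge cn^{-d_n/2}$. By (F2), at most $Cn^{d_n}$ coordinates of $x^*$ exceed one in modulus. Split $x^*$ with $M=1$. Then $k=o(n/\log n)$ by \eqref{eq:k}, and Lemma~\ref{lem:row} gives
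\[
(1+|x^*|^2)^{d_n/2}\phi(x^*)\le(1+o(1))\Delta(x^*).
\]
Let $a=\theta v/\sqrt V\in\R^k$ attain the maximum in $\Delta(x^*)$; if $k=0$, take $a=0\in\R$ and $k=1$. Since $|a|\le|x^*|$,
\begin{equation}\label{eq:near}
B(u)\phi(a)^N\ge e^{-o(n)}\Psi_n(T),\qquad u:=\frac{1+|a|^2}{1+T}.
\end{equation}
In particular $\phi(a)\ge cn^{-d_n/2}$. Also $1-u\ge c$: if $u>1/2$, then $\Psi_n(T)\ge B(1/2)\phi(a)^N$, so \eqref{eq:near} gives $(1-u)^q\ge2^{-N}e^{-o(n)}$.

\emph{Averaging over the diffuse part.}
Fix $\eta\in(0,1/2)$, and choose $L$ with $\E[\xi^2;|\xi|>L]\le\eta^2$. In terms of the form $C\eta$ below, $C$ does not depend on $\eta$. Put $q'=q-k$ and $\sigma^2=u^{-1}-1\ge c$. Let $\Omega$ be the set of rows $(g',g'')\in\R^k\times\R^{q'}$ such that
\[
|g'|\le n^2,\qquad \frac1{1+\eta}\le\frac{|g''|^2}{q'}\le1+\eta,\qquad
\sum_j(g_j'')^2\mathbf 1\{|g''_j|>L\}\le2\eta^2q ,
\]
and let $\phi^\Omega(x)=\E[e^{-\ip xg^2/2};g\in\Omega]$. Take $x$ to be the Gaussian vector
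\[
x=(u^{-1/2}a+\zeta,\ y),\qquad \zeta\sim N(0,n^{-10}I_k),\quad y\sim N\big(0,(1+\eta)\sigma^2I_{q'}/q'\big),
\]
with $\zeta$ and $y$ independent. For fixed $g\in\Omega$, the variable $\ip xg$ is Gaussian with mean $u^{-1/2}\ip a{g'}$. One plus its variance lies in $[u^{-1},(1+\eta)^2u^{-1}]$. Therefore
\[
\E_xe^{-\ip xg^2/2}\ge(1+\eta)^{-1}\sqrt u\,e^{-\ip a{g'}^2/2}.
\]
The conditions on $g''$ are independent of $g'$ and hold with probability $1-o(1)$. The condition on $g'$ fails with probability at most $k/n^4=o(\phi(a))$. So
\begin{equation}\label{eq:mean}
\E_x\phi^\Omega(x)\ge(1-o(1))(1+\eta)^{-1}\sqrt u\,\phi(a)\ge1/n .
\end{equation}

Let $\mathcal B$ be the set of $x$ with $|\zeta|\le n^{-4}$ and $(1+\eta/2)\sigma^2\le|y|^2\le2\sigma^2$. Then $\PP(x\notin\mathcal B)=o(1/n)$. Since $|a|^2/u+\sigma^2=T$ and $\sigma^2\ge c$, we have $\mathcal B\subset\mathcal S_T$. Since $k\log n=o(n)$, the density of $x$ on $\mathcal B$ is at most $e^{C\eta n}(2\pi e\sigma^2/q)^{-q/2}$. Apply Jensen's inequality to $(\mathbf 1_{\mathcal B}\phi^\Omega)^N$ and use \eqref{eq:mean}. This gives
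\[
\int_{\mathcal B}\phi^\Omega(x)^N\,dx\ge e^{-C\eta n}(2\pi e/q)^{q/2}\sigma^qu^{N/2}\phi(a)^N .
\]
Now $\sigma^qu^{N/2}=u^{r/2}(1-u)^{q/2}$. By Stirling's formula and \eqref{eq:near},
\begin{equation}\label{eq:mass}
(2\pi)^{-q/2}\Big(\frac{N!}{r!}\Big)^{1/2}\,
\E\Big[\int_{\mathcal B}e^{-|Gx|^2/2}dx;\ \text{all rows lie in }\Omega\Big]\ge e^{-C\eta n}\Psi_n(T).
\end{equation}

\emph{The determinant and the bulk.}
Let $G^L$ be $G$ with its entries of modulus above $L$ set to zero. Choose $c_1$ above the support of $\mu$, and put
\[
f_1(z)=\log\min\{\max\{z^2,c_0\},c_1\},\qquad f_2(z)=1/\max\{z^2,c_0\}.
\]
Let $\mathcal E$ be the event that $\lambda_m\ge c_0n$ and that both $L_{f_i}(G^L)$ are within $\eta$ of their means. By \eqref{eq:c0} and (F4), $\PP(\mathcal E^c)\le2e^{-nm}$. The expectation in \eqref{eq:mass} is at least $e^{-Cn\log n}$, and $\mathcal S_T$ has volume at most $C^n$. So \eqref{eq:mass} remains true after restriction to $\mathcal E$.

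If all rows lie in $\Omega$, then $G-G^L$ is the sum of a matrix of rank at most $k$ and a matrix of Frobenius norm at most $C\eta n$. Also $\E\|G-G^L\|_F\le C\eta n$. By (F4) and the Marchenko--Pastur theorem, on the restricted event
\[
\Big|L_{f_i}(G)-\frac qn\int f_i(\sqrt z)\,d\mu(z)\Big|\le C\eta,\qquad i=1,2 .
\]
Together with \eqref{eq:MP}, this yields
\begin{align*}
\log\det(W+I)&\ge q\log n+nL_{f_1}(G)-Cm\log n\ge\log(N!/r!)-C\eta n,\\
H_n-\lambda_1^{-1}&\ge L_{f_2}(G)-(c_0n)^{-1}\ge h-C\eta .
\end{align*}
Hence $\E[Z_T;\mathcal G_\epsilon]\ge e^{-C\eta n}\Psi_n(T)$ for every small $\eta$.
\end{proof}

\subsubsection{Upper bound: the smallest eigenvalue}

\begin{proposition}\label{prop:upper}
For fixed $\tau>0$, we have $\E Z_T\le e^{o(n)}\Psi_n(T)$. Consequently, for fixed $z,\tau>0$,
\begin{equation}\label{eq:chernoff}
\PP(\lambda_1\le z)\le e^{z\tau N/2+o(n)}\Psi_n(\tau N).
\end{equation}
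\end{proposition}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:Z}(a). For the first, write $\E Z_T=(2\pi)^{-q/2}\int_{\mathcal S_T}F(x)\,dx$. Fix $K$ with $1+|x|^2\le Kn$ on $\mathcal S_T$, and split each $x$ with a large fixed $M$. By \eqref{eq:k}, $k\le2Kn/M^2\le q/2$. In this proof $C$ does not depend on $M$, and $\epsilon_M$ denotes a quantity that tends to zero when $n\to\infty$ and then $M\to\infty$.

Call $x$ \emph{exceptional} if $k\ge\sqrt n$ and $V<n(k/n)^{6N/q}$, and \emph{regular} otherwise. Let $\varpi_j$ be the volume of the unit ball in $\R^j$. Note that $\varpi_j(Kn)^{j/2}\le e^{\pi Kn}$ for every $j$.

\emph{Exceptional vectors.}
By \eqref{eq:k}, at least $k/2$ coordinates of $x$ exceed one in modulus. Partition the indices into sets $J_1,J_2$ that share these coordinates as evenly as possible. We have
\[
\max\{1,|g|/\sqrt q\}\le1+|g_{J_1}|/\sqrt q+|g_{J_2}|/\sqrt q .
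\]
For each term, condition on one part and apply (F2) to the other. This gives $\phi_I(x)\le Ck^{-1/2}$, so $F(x)\le C^nn^{-r/2}(k/n)^{-N/2}$ by Lemma~\ref{lem:det}. The exceptional vectors with a given $k$ have volume at most
\[
2^q\,\varpi_k(Kn)^{k/2}\,\varpi_{q-k}\big(n(k/n)^{6N/q}\big)^{(q-k)/2}\le C^n(k/n)^{3N/2}.
\]
Their total contribution is at most $C^nn^{-r/2}(2K/M^2)^N$. For large $M$ this is below $\Psi_n(T)$, by \eqref{eq:crude}.

\emph{Regular vectors.}
These satisfy $(Kn/V)^k\le e^{\epsilon_Mn}$. So the matrix $\Theta$ of Lemma~\ref{lem:row} has $\det\Theta\ge e^{-\epsilon_Mn}$. Lemmas~\ref{lem:det} and~\ref{lem:row} give
\begin{equation}\label{eq:Freg}
F(x)\le e^{\epsilon_Mn}\Big(\frac{N!}{r!}\Big)^{1/2}V^{-q/2}\sup_{0\le t'\le t}u(t')^{r/2}\Phi(t')^N,
\qquad u(t'):=\frac{1+t'}{1+|x|^2}\le\frac1V .
\end{equation}
Put $z_0=2^{-N/q}$ and $\bar z=\max\{|y|^2/V,z_0\}$. We claim that
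\[
\binom Nq^{1/2}u(t')^{r/2}\,\bar z^{\,q/2}\,\Phi(t')^N\le\Psi_n(|x|^2).
\]
This holds by definition if $\bar z\le1-u(t')$. Otherwise $\bar z=z_0$, because $|y|^2/V\le1-u(t')$. Then $u(t')>1/2$, and the left side is at most $B(1/2)\Phi(t')^N\le\Psi_n(|x|^2)$.

By the claim, \eqref{eq:mono} and \eqref{eq:Freg},
\begin{align*}
F(x)&\le e^{\epsilon_Mn}\sqrt{q!}\,\Psi_n(T)\max\{|y|^2,z_0V\}^{-q/2}\\
&\le e^{\epsilon_Mn}\sqrt{q!}\,\Psi_n(T)\,(Kn)^{-k/2}\max\{|y|^2,z_0\}^{-(q-k)/2}.
\end{align*}
Fix the set of removed indices. The integral of the last two factors over $|v|^2,|y|^2\le Kn$ is at most $\varpi_k\varpi_{q-k}(1+q\log(Kn/z_0))$. By Stirling's formula this is at most $e^{\epsilon_Mn}\varpi_q$. There are at most $e^{\epsilon_Mn}$ index sets, and $(2\pi)^{-q/2}\sqrt{q!}\,\varpi_q=e^{o(n)}$. So the regular vectors contribute at most $e^{\epsilon_Mn}\Psi_n(T)$. Let $M\to\infty$.
\end{proof}

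\subsubsection{Upper bound: the other eigenvalues}

The next lemma replaces the log-Sobolev inequality. It controls deviations in one direction only, which is why heavy tails do no harm. Its proof is in Section~\ref{sec:aux}.

\begin{lemma}[One-sided bulk estimate]\label{lem:bulk}
For fixed $\eta,\epsilon>0$, we have $\PP(\Tr(W+\eta nI)^{-1}>h+\epsilon)\le e^{-cn^2}$.
\end{lemma}

\begin{proposition}\label{prop:rest}
For fixed $\epsilon>0$, we have $\PP(H_n-\lambda_1^{-1}>h+\epsilon)\le e^{-\omega(n)}\Pi_n$, where $\omega(n)/n\to\infty$.
\end{proposition}

\begin{proof}
If $\lambda_m\ge c_0n$, then $\sum_{i\ge m}\lambda_i^{-1}\le(1+\eta/c_0)\Tr(W+\eta nI)^{-1}$. Take $\eta$ small. By \eqref{eq:c0} and Lemma~\ref{lem:bulk}, this sum exceeds $h+\epsilon/2$ with probability at most $2e^{-nm}$, which is negligible by \eqref{eq:crude}.

Fix $A\ge\max\{2/\epsilon,\sup_nN/n\}$. If $\sum_{2\le k<m}\lambda_k^{-1}>\epsilon/2$, then $\lambda_k\le Ak^2$ for some $2\le k<m$. Put $k_0=\lceil5/d\rceil$, so that $rk_0\ge4N$.

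\emph{The range $k_0\le k<m$.}
Let $\epsilon_k=k\sqrt{A/N}$. Taking $t=\epsilon_k^{-2}$ in $\Pi_n$ and using \eqref{eq:PhiQ} gives $\Pi_n\ge C^{-n}k^{-r}Q(\epsilon_k)^{2N}$. By \eqref{eq:count},
\[
\frac{\PP(\lambda_k\le Ak^2)}{\Pi_n}\le C^{Nk}Q(\epsilon_k)^{rk-2N}\le\big(C^NQ(\epsilon_m)^{r/2}\big)^k .
\]
Since $Q(\epsilon_m)\to0$, the sum over $k$ is $e^{-\omega(n)}$.

\emph{The range $2\le k<k_0$.}
Here $\lambda_2\le A':=Ak_0^2$. By \eqref{eq:count2} and \eqref{eq:crude}, we may assume that $(W^{-1})_{jj}>n^{-1}\log^2n$ for some $j$. Let $G_{-j}$ be $G$ without column $j$. By the Schur complement formula, column $j$ is then within $\sqrt n/\log n$ of the column span of $G_{-j}$. Given $G_{-j}$, this has probability at most $(CQ(C/\log n))^{r+1}=e^{-\omega(n)}$, by (F1).

By interlacing, $G_{-j}^\top G_{-j}$ has an eigenvalue at most $A'$. Apply \eqref{eq:chernoff} and \eqref{eq:crude} to $G_{-j}$. Replacing $r$ by $r+1$ does not increase $\Pi_n$, so this event has probability at most $C^n\Pi_n$. Multiplying the two bounds and summing over $j$ finishes the proof.
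\end{proof}

\subsubsection{Completion of the proof}

\paragraph{Laws without atoms.}
If $R_n>r_\star+\delta$, then $\lambda_1\le3/\delta$ or $H_n-\lambda_1^{-1}>h+\delta/3$. So the upper bound in \eqref{eq:rate} follows from \eqref{eq:chernoff}, \eqref{eq:crude} and Proposition~\ref{prop:rest}.

For the lower bound, Lemma~\ref{lem:Z}(c), Proposition~\ref{prop:upper} and \eqref{eq:mono} give
\[
\E[Z_T;\lambda_1>4/\tau]\le e^{-N+o(n)}2^{N/2}\Psi_n(T).
\]
Subtract this from the bound of Proposition~\ref{prop:lower} and use Lemma~\ref{lem:Z}(b). We obtain
\begin{equation}\label{eq:laplace}
\E\big[e^{-\tau N\lambda_1/2};\ \mathcal G_\epsilon,\ \lambda_1\le4/\tau\big]\ge e^{-o(n)}\Psi_n(\tau N).
\end{equation}
Since $R_n\ge\lambda_1^{-1}$, any $\tau>4(r_\star+\delta)$ gives the lower bound in \eqref{eq:rate}.

\paragraph{Laws with an atom.}
Now $e^{-Cn}\le\Pi_n\le1$ by \eqref{eq:PhiQ}, so it suffices to show that the probability is at least $e^{-Cn}$. Let $z$ be an atom and $z'\ne z$ a point of the support. For even $\ell$, let $S$ be the $\ell\times\ell$ upper shift matrix and put $A_0=z\mathbf 1\mathbf 1^\top+(z'-z)(I+S)$. The rows of $A_0$ together with $z\mathbf 1^\top$ span $\R^\ell$. The unit vector $a=((-1)^j/\sqrt\ell)_j$ satisfies $\ip a{\mathbf 1}=0$ and $|A_0a|^2=|z'-z|^2/\ell$.

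With probability at least $e^{-Cn}$, the first $\ell$ columns of $G$ have their top block in a small fixed neighborhood of $A_0$ and all other entries equal to $z$. These columns are then linearly independent, and $\lambda_1\le2|z'-z|^2/\ell$. A vector in a given subspace of dimension below $q$ is determined by fewer than $q$ of its coordinates. So each later column lies in the span of the earlier ones with probability at most $Q(0)^r$, where $Q(0)<1$. Hence $G$ has full rank with conditional probability $1-o(1)$. For large fixed $\ell$, we then have $R_n\ge\lambda_1^{-1}>r_\star+\delta$. This proves \eqref{eq:rate}.

\paragraph{The limits.}
Taking $t=0$ in $\Pi_n$ bounds the lower limit. For any real $s<s_\xi$ we have $\Phi(t)\le C(1+t)^{-s/2}$, so $\log\Pi_n\le-\frac12\min\{r,sN\}\log n+O(n)$. Conversely, let $t_j\to\infty$ realize the lower limit that defines $s_\xi$. Along $n=\lceil t_j\rceil$, the choice $t=t_j$ gives $\log\Pi_n\ge-\frac12(s_\xi+o(1))N\log n$. These bounds identify the upper limit. \qed

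\section{The exact exponential constant}\label{sec:exact}

\subsection{The rate up to $o(n)$}

Write $\ent(x)=-x\log x-(1-x)\log(1-x)$.

\begin{theorem}[The term of order $n$]\label{thm:exact}
Suppose Assumption~\ref{ass} holds, and fix $\delta>0$.
\begin{enumerate}
\item[(a)] In the boundary case $d=s_\xi$, assume also that $(\gamma_n-\gamma)\log n\to0$. Then
\[
\lim_{n\to\infty}\frac1N\Big[\log\PP(R_n>r_\star+\delta)+\frac r2\log(r\delta)\Big]
=\frac{d+\ent(d)}2+\log D\ \in(0,\infty].
\]
The limit is finite when $d<s_\xi$, and in particular for every bounded density.
\item[(b)] Suppose $\xi$ has no atoms and $\Phi$ is regularly varying at infinity with index $-s/2$, where $0\le s<d$. Then, with the first term read as zero when $s=0$,
\[
\lim_{n\to\infty}\Big[\frac1N\log\PP(R_n>r_\star+\delta)-\log\Phi(N)\Big]
=\frac s2\log\frac e{s\delta}+\frac{\ent(d)}2-\frac{1-s}2\ent\Big(\frac{d-s}{1-s}\Big).
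\]
\end{enumerate}
\end{theorem}

When $D=\infty$ and part (b) does not apply, we do not identify the term of order $n$. For such laws, which include all laws with atoms, Theorem~\ref{thm:rate} is our most precise statement.

\subsection{Proof of Theorem~\ref{thm:exact}}

Suppose first that $D=\infty$. For each fixed $t$, Theorem~\ref{thm:rate} bounds the lower limit in (a) from below by $\log[(1+t)^{d/2}\Phi(t)]-C$, with $C$ independent of $t$. This proves (a) in that case. If $D<\infty$, then $\xi$ has no atoms, by \eqref{eq:PhiQ}. The remaining cases follow by inverting the Laplace transform, as in the G\"artner--Ellis theorem.

\begin{proposition}\label{prop:invert}
Suppose that for some $\nu\ge0$ and every $\tau>0$,
\[
\Psi_n(\tau N)=e^{o(n)}\tau^{-\nu N/2}\Psi_n(N).
\]
Then $\PP(R_n>r_\star+\delta)=e^{o(n)}\Psi_n(N)\,(e/(\nu\delta))^{\nu N/2}$, where the last factor is one if $\nu=0$.
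\end{proposition}

\begin{proof}
Let $\nu>0$. Taking $\tau=\nu/z$ in \eqref{eq:chernoff} gives
\begin{equation}\label{eq:l1}
\PP(\lambda_1\le z)\le e^{o(n)}\Psi_n(N)(ez/\nu)^{\nu N/2}.
\end{equation}
For any $z>1/\delta$, Proposition~\ref{prop:rest} shows that $\PP(R_n>r_\star+\delta,\ \lambda_1>z)\le e^{-\omega(n)}\Psi_n(N)$. Letting $z\downarrow1/\delta$ proves the upper bound.

For the lower bound, fix $z_*<1/\delta$ and put $\tau=\nu/z_*$. The function $J(z)=\frac\nu2\log(ez/\nu)-\frac\tau2z$ has its unique maximum at $z_*$, with value $-\frac\nu2\log\tau$. So the right side of \eqref{eq:laplace} equals $\Psi_n(N)e^{NJ(z_*)+o(n)}$. By \eqref{eq:l1}, the event $\lambda_1\in[z-\ell,z]$ contributes at most $\Psi_n(N)e^{N(J(z)+\tau\ell/2)+o(n)}$ to the left side. Cover $[0,4/\tau]$ by finitely many short intervals. It follows that the event $|\lambda_1-z_*|>\epsilon$ contributes an exponentially small fraction. Therefore
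\[
\PP(\mathcal G_\epsilon,\ |\lambda_1-z_*|\le\epsilon)\ge e^{-\tau\epsilon N/2-o(n)}\Psi_n(N)(ez_*/\nu)^{\nu N/2}.
\]
For small $\epsilon$ this event implies $R_n>r_\star+\delta$. Let $\epsilon\downarrow0$ and then $z_*\uparrow1/\delta$.

If $\nu=0$, let $\tau\downarrow0$ in \eqref{eq:chernoff} and use Proposition~\ref{prop:rest} for the upper bound. For the lower bound, take $\tau>4(r_\star+\delta)$ in \eqref{eq:laplace}.
\end{proof}

It remains to evaluate $\Psi_n$. For (a), write
\[
\Psi_n(T)=\binom Nq^{1/2}(1+T)^{-r/2}
\Big[\sup_{t\le T}(1+t)^{d_n/2}\Phi(t)\Big(\frac{T-t}{1+T}\Big)^{(1-d_n)/2}\Big]^N .
\]
The supremum tends to $D$. Indeed, fixed values of $t$ give the lower bound. If $d<s_\xi$, the upper bound holds because $(1+t)^{d'/2}\Phi(t)$ is bounded for some $d'>d$. If $d=s_\xi$, it holds because $(1+T)^{|d_n-d|}\to1$. Thus
\[
\Psi_n(\tau N)=e^{N\ent(d)/2+o(n)}(\tau N)^{-r/2}D^N,
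\]
and Proposition~\ref{prop:invert} with $\nu=d$ proves (a).

For (b), fix $d'\in(s,d)$. By the uniform convergence theorem for regularly varying functions of positive index \citep[Theorem~1.5.2]{bgt},
\[
\sup_{1/(1+T)\le u\le1}\Big|u^{d'/2}\frac{\Phi((1+T)u-1)}{\Phi(T)}-u^{(d'-s)/2}\Big|\to0 .
\]
Hence
\[
\Psi_n(\tau N)=e^{N\ent(d)/2+o(n)}\,\tau^{-sN/2}\Phi(N)^N\Big[\max_{0\le u\le1}u^{d-s}(1-u)^{1-d}\Big]^{N/2}.
\]
The maximum equals $\exp\{-(1-s)\ent(\frac{d-s}{1-s})\}$. Proposition~\ref{prop:invert} with $\nu=s$ proves (b). \qed

\begin{remark}[The conditioned spectrum]
Suppose Proposition~\ref{prop:invert} applies with $\nu>0$, as it does for every bounded density. Then \eqref{eq:l1} and Proposition~\ref{prop:rest} show that $\lambda_1\to1/\delta$ in probability, conditionally on $R_n>r_\star+\delta$. The smallest eigenvalue carries the whole excess risk.
\end{remark}

\section{Beyond the Gaussian rate: thresholds and examples}\label{sec:phases}

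Gaussian entries have $D=1$. So when Theorem~\ref{thm:exact}(a) applies with $D<\infty$, the tail probability is $D^Ne^{o(n)}$ times the Gaussian one. Since $D\ge1$, no entry law improves on the Gaussian law at the exponential scale. The two agree at that scale exactly when $d\le d_\xi$.

\paragraph{Universality near the interpolation threshold.}
If $s_\xi>0$, then $d_\xi>0$. Indeed, $\xi$ has no atoms, so (F1) gives $c>0$ with $\PP(|\ip ag|>c)\ge1/2$ for all unit vectors $a$. Then $\Phi(t)\le(1+e^{-c^2t/2})/2$, which keeps the ratio defining $d_\xi$ away from zero for bounded $t$. Thus every bounded density has the Gaussian constant when $\gamma$ is close enough to one.

\paragraph{Uniform and Laplace entries.}
If $\ip ag$ has a bounded continuous density $f$, then $\sqrt t\,\phi(\sqrt t\,a)\to\sqrt{2\pi}f(0)$. For uniform entries and $a=(1,1)/\sqrt2$, this limit is $\sqrt{\pi/3}$. For Laplace entries and $a=1$, it is $\sqrt\pi$. Both exceed one, so $\Phi(t)>(1+t)^{-1/2}$ for large $t$. In both cases $0<d_\xi<s_\xi=1$. The $n\log n$ rate is therefore universal at every aspect ratio, while the term of order $n$ ceases to be universal beyond $d_\xi$.

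\paragraph{An unbounded density.}
Let $\xi$ have density proportional to $|z|^{s-1}$ on a symmetric interval, with $0<s<1$. It is a Lipschitz image of a uniform variable, so it satisfies every hypothesis of \citet{zhulu} except boundedness of the density. We check that $\Phi(t)\sim\E e^{-t\xi^2/2}\sim ct^{-s/2}$.

Since $\widehat\xi(w)=O(|w|^{-s})$, the bound in (F3) gives $|\widehat\xi(w)|\le(1+cw^2)^{-s/2}$. Let $a$ be a unit vector. If $\|a\|_\infty\le1-\epsilon$, its coordinates split into two groups of norm at least $c_\epsilon$. The characteristic function of $\ip ag$ is then at most $C_\epsilon(1+|w|)^{-2s}$ in modulus, so $\phi(\sqrt t\,a)=o(t^{-s/2})$ uniformly in $a$. If $\|a\|_\infty>1-\epsilon$, symmetry and unimodality give $\phi(\sqrt t\,a)\le\E e^{-t(1-\epsilon)^2\xi^2/2}$. This proves the claim.

So $s_\xi=s$, and \eqref{eq:ZL} holds exactly when $d\le s$. For $d>s$, Theorem~\ref{thm:exact}(b) applies, and the limit in \eqref{eq:ZL} equals $-s\max\{1,\gamma\}/2$.

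\begin{remark}[Other interpolators]
For $p>n$ and $X$ of full rank, \citet[Section~7]{zhulu} show that every exact linear interpolator has conditional risk at least $H_n$. Take $\alpha=0$ above. For laws without atoms, the lower bounds of Theorems~\ref{thm:rate} and~\ref{thm:exact} then hold for the probability that any such interpolator has risk above $h+\delta$.
\end{remark}

\section{Proofs of auxiliary estimates}\label{sec:aux}

\subsection{Estimates for small eigenvalues}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $U\in\R^{q\times k}$ write $\phi(U)=\E e^{-|U^\top g|^2/2}$. Let $\Gamma$ be a standard Gaussian $q\times k$ matrix independent of $G$. Given $G$, the matrix $W^{-1/2}\Gamma$ has density $(2\pi)^{-qk/2}(\det W)^{k/2}e^{-\|GU\|_F^2/2}$ at $U$. By the Cauchy--Binet formula,
\[
(\det W)^{k/2}\le2^{Nk/2}\sum_J|\det G_J|^k,
\]
where $G_J$ runs over the submatrices formed by $q$ rows. For each $J$, averaging over the other $r$ rows produces the factor $\phi(U)^r$. The remaining factor $(2\pi)^{-qk/2}|\det G_J|^ke^{-\|G_JU\|_F^2/2}$ has integral one. So for every Borel set $\mathcal B$,
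\begin{equation}\label{eq:CB}
\PP(W^{-1/2}\Gamma\in\mathcal B)\le4^{Nk}\sup_{U\in\mathcal B}\phi(U)^r .
\end{equation}

Let the columns of $E\in\R^{q\times k}$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_k$. Since $\E\|\Gamma\|\le2\sqrt N$, the Gaussian shift inequality for symmetric sets gives
\[
\PP\big(\|\Gamma-5\sqrt NE\|\le4\sqrt N\mid G\big)\ge\tfrac12e^{-25Nk/2}.
\]
On this event $\|\Gamma\|\le9\sqrt N$ and $|E^\top\Gamma w|\ge\sqrt N|w|$ for all $w$. Hence $U=W^{-1/2}\Gamma$, with rows $U_j$, satisfies
\begin{equation}\label{eq:U}
U^\top U\succeq(N/\lambda_k)I,\qquad |U_j|^2\le81N(W^{-1})_{jj}.
\end{equation}
So \eqref{eq:U} holds with conditional probability at least $C^{-Nk}$.

For \eqref{eq:count}, take $\mathcal B=\{U:U^\top U\succeq\epsilon^{-2}I\}$. For $U\in\mathcal B$ we have $|U^\top g|\ge|Pg|/\epsilon$, where $P$ projects onto the range of $U$. By (F1) and the bound $Q(\ell\epsilon)\le\ell Q(\epsilon)$ for integers $\ell\ge1$,
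\[
\phi(U)\le\sum_{\ell\ge1}e^{-(\ell-1)^2k/2}(C\ell Q(\epsilon))^k\le(C'Q(\epsilon))^k .
\]
Now apply \eqref{eq:CB}.

For \eqref{eq:count2}, take $k=2$ and $\ell=C\log n$. Let $\mathcal B$ consist of the $U$ with $U^\top U\succeq(N/A)I$ and $\max_j|U_j|\le\ell$. For $|w|\le1/\ell$, every coordinate of $Uw$ has modulus at most one. So (F3) gives
\[
\phi(U)\le C\mathcal L(U^\top g,\ell)\le C\ell^2\int_{\R^2}e^{-c|Uw|^2}dw\le Cn^{-1}\log^2n .
\]
Apply \eqref{eq:CB} again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
(a) Work in an eigenbasis of $W$. Restrict the integral to $\sqrt T\le x_1\le\sqrt T+1$ and $\sum_{i\ge2}x_i^2\le2q$, which is a subset of $\mathcal S_T$. For $i\ge2$, replace $\lambda_i$ by $\lambda_i+1$ in the exponent. By Markov's inequality, the integral over these coordinates is at least $\frac12\prod_{i\ge2}(2\pi/(\lambda_i+1))^{1/2}$.

(b) On $\mathcal S_T$ we have $|Gx|^2\ge\lambda_1T+x^\top(W-\lambda_1I+n^{-1}I)x-C$. Integrating over $\R^q$ gives
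\[
Z_T\le Ce^{-T\lambda_1/2}\prod_i\Big(\frac{\lambda_i+1}{\lambda_i-\lambda_1+n^{-1}}\Big)^{1/2}.
\]
The ratio is $O(n)$ for $i<m$ and $1+O(1/n)$ for $i\ge m$.

(c) On $\mathcal S_T$ we have $e^{-|Gx|^2/2}\le e^{-N}e^{-|Gx|^2/4}$. Substitute $x=\sqrt2x'$, and note that $x'\in\mathcal S_{T/2}$.
\end{proof}

\subsection{Estimates for one row}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $g_i$ be the rows of $G$. Put $w_i=\max\{1,|\Theta g_i|/\sqrt q\}$ and $\tilde g_i=\Theta g_i/w_i$, so that $|\tilde g_i|^2\le q$. For any vectors $a_i$, the determinant $\det(I+\sum_ia_ia_i^\top)$ is the sum of the Gram determinants of all subfamilies. Since $\Theta^2\preceq I$ and $w_i\ge1$,
\[
(\det\Theta)^2\det(W+I)\le\det(I+\Theta W\Theta)\le\det\Big(I+\sum_i\tilde g_i\tilde g_i^\top\Big)\prod_iw_i^2 .
\]
Let $\widetilde\E$ denote expectation when each row is reweighted by $w_ie^{-\ip x{g_i}^2/2}/\phi_\Theta(x)$. The rows remain i.i.d. By Jensen's inequality,
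\[
F(x)\le\frac{\phi_\Theta(x)^N}{\det\Theta}\Big[\widetilde\E\det\Big(I+\sum_i\tilde g_i\tilde g_i^\top\Big)\Big]^{1/2}.
\]
The matrix $\Sigma=\widetilde\E\tilde g_1\tilde g_1^\top$ has trace at most $q$. The expected Gram determinant of $j$ of the vectors $\tilde g_i$ is $j!\,e_j(\Sigma)$, where $e_j$ is the elementary symmetric polynomial in the eigenvalues. Maclaurin's inequality gives $e_j(\Sigma)\le\binom qj$. So the last expectation is at most
\[
\sum_{j=0}^q\frac{N!}{(N-j)!}\binom qj\le\frac{N!}{r!}\sum_{j=0}^q\binom qjr^{j-q}
=\frac{N!}{r!}\Big(1+\frac1r\Big)^q\le C\frac{N!}{r!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
We prove a weighted version of the nonlattice local limit theorem \citep{stone} by the usual Fourier method. Constants here may depend on $M$. Write $g=(g',g'')$ according to $x=(v,y)$, put $S=\ip y{g''}$, and let
\[
f(z)=\sqrt V\,\E e^{-(z\sqrt V+S)^2/2}.
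\]
Divide the coordinates of $y$ into two sets $J_1,J_2$ whose squared norms differ by at most $M^2$. Write $S=S_1+S_2$ accordingly. Then $1+|y_{J_l}|^2\ge cV$ for $l=1,2$.

\emph{Decay.}
By (F3), $\mathcal L(S_l,1)\le C/\sqrt V$, so $f$ is bounded. Let $|z|\ge1$. The event $|S_1|>|z|\sqrt V/3$ has probability at most $9/z^2$. After integrating over $S_2$, it contributes at most $C/z^2$ to $f(z)$. The same holds with the indices exchanged. If neither event occurs, the contribution is at most $\sqrt Ve^{-z^2V/18}\le C/z^2$. Hence
\begin{equation}\label{eq:decay}
f(z)\le C/(1+z^2).
\end{equation}
This step used only $\|y\|_\infty\le M$, so it also applies to $y_{J_1}$ and $y_{J_2}$.

\emph{Gaussian approximation.}
We have $f(z)=(2\pi)^{-1/2}\int e^{izw}\psi(w)\,dw$, where
\[
\psi(w)=e^{-w^2/2V}\prod_j\widehat\xi(wy_j/\sqrt V).
\]
Since $\|y\|_\infty/\sqrt V\le1/\log n$, we have $\psi(w)\to e^{-w^2/2}$ locally uniformly in $w$ and uniformly in $y$. For fixed $L$, (F3) gives $|\psi(w)|\le e^{-c_Lw^2}$ on $|w|\le L\sqrt V$, for some $c_L>0$. If $\chi_l$ is the characteristic function of $S_l$, then
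\[
\int_{|w|>L\sqrt V}|\psi(w)|\,dw\le e^{-L^2/4}\sqrt V\sum_{l=1}^2\int e^{-w^2/4}|\chi_l(w)|^2dw\le Ce^{-L^2/4}.
\]
Here we used that the last integral equals $2\sqrt\pi\,\E e^{-(S_l-S_l')^2}\le C/\sqrt V$, with $S_l'$ an independent copy of $S_l$. Letting $n\to\infty$ and then $L\to\infty$ shows that $\sup_z|f(z)-e^{-z^2/2}|=o(1)$. Taking the geometric mean of this bound and \eqref{eq:decay} gives
\begin{equation}\label{eq:llt}
f(z)\le e^{-z^2/2}+o(1)(1+z^2)^{-1/2}.
\end{equation}

\emph{The weight.}
Suppose $x\in\R^q$. We show that \eqref{eq:llt} remains true when $\max\{1,|g''|/\sqrt q\}$ is inserted in the expectation defining $f$. This weight is at most $1+U_1+U_2$, where $U_l=(|g_{J_l}|-\sqrt{|J_l|})_+/\sqrt q$. By the law of large numbers in $L^1$,
\[
\E U_l^2\le\max_{j\le q}\frac1q\,\E\Big|\sum_{i\le j}(\xi_i^2-1)\Big|=o(1).
\]
Condition on $g_{J_1}$ and apply \eqref{eq:decay} to $y_{J_2}$. The term with $U_1$ is then at most
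\[
C\,\E\big[U_1\big(1+(z+S_1/\sqrt V)^2\big)^{-1/2}\big]
\le\frac{C\,\E[U_1(1+S_1^2/V)^{1/2}]}{(1+z^2)^{1/2}}=\frac{o(1)}{(1+z^2)^{1/2}},
\]
by the Cauchy--Schwarz inequality. The term with $U_2$ is the same.

\emph{The sparse part.}
Put $a=v/\sqrt V$, so that $|a|^2=t$. Substitute $z=\ip a{g'}$ in \eqref{eq:llt}, and use $(1+z^2)^{-1/2}=\E e^{-z^2\zeta^2/2}$ with $\zeta\sim N(0,1)$. This gives
\[
\sqrt V\phi(x)\le\phi(a)+o(1)\,\E\phi(\zeta a).
\]
By definition, $\phi(a)\le(1+t)^{-d_n/2}\Delta(x)$. With $\theta=\min\{1,|\zeta|\}$,
\[
\phi(\zeta a)\le\phi(\theta a)\le\theta^{-d_n}(1+t)^{-d_n/2}\Delta(x).
\]
Since $d<1$, $\E\theta^{-d_n}$ is bounded. This proves the first claim.

For the second claim, use
\[
\max\{1,|\Theta g|/\sqrt q\}\le\max\{1,|g''|/\sqrt q\}+(1+t)^{-1/2}|g'|/\sqrt q .
\]
The first term is handled by the weighted form of \eqref{eq:llt}. The second adds at most $(1+t)^{-1/2}\sqrt{k/q}\,\sup f$ to $\sqrt V\phi_\Theta(x)$. As $\sup f\le2$ and $\Delta(x)\ge1$, the claim follows.
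\end{proof}

\subsection{The bulk estimate}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
Fix a small $\epsilon'>0$. Choose $L$ with $\PP(|\xi|>L)\le\epsilon'$ and $\operatorname{Var}(\xi\mid|\xi|\le L)\ge1-\epsilon'$. Let $k_i$ be the number of entries of row $g_i$ with modulus above $L$. By Hoeffding's inequality, $\sum_ik_i\le2\epsilon'Nq$ outside an event of probability $e^{-cn^2}$. Condition on the positions and values of these entries, assume this bound, and write $\E'$ for the conditional expectation. The entries remain independent, and each lies in an interval of length $2L$.

Let $\mathcal R=(W+\eta nI)^{-1}$. Then $\Tr\mathcal R=L_f(G)$ with $f(z)=1/(z^2+\eta)$. By (F4), $\Tr\mathcal R$ concentrates around $\E'\Tr\mathcal R$ at speed $n^2$, uniformly in the conditioning. It therefore suffices to show that $\E'\Tr\mathcal R\le h+\epsilon/2$.

Put $\mathcal R_i=(W-g_ig_i^\top+\eta nI)^{-1}$ and $\varphi(z)=z/(1+z)$. The Sherman--Morrison formula gives
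\begin{equation}\label{eq:SM}
\sum_{i=1}^N\varphi(g_i^\top\mathcal R_ig_i)=\Tr(W\mathcal R)\le q .
\end{equation}
Write $g_i=a_i+z_i$ with $a_i=\E'g_i$. Let $P_i$ project onto the orthogonal complement of $\mathcal R_i^{1/2}a_i$, and put $A_i=\mathcal R_i^{1/2}P_i\mathcal R_i^{1/2}$. This matrix is conditionally independent of $z_i$, and
\[
g_i^\top\mathcal R_ig_i\ge z_i^\top A_iz_i,\qquad \|A_i\|\le\frac1{\eta n},\qquad
\Tr A_i\ge\Tr\mathcal R-\frac1{\eta n}.
\]
These bounds hold however large $a_i$ is. Given the other rows, $z_i^\top A_iz_i$ has mean at least $\Tr A_i-(\epsilon'q+k_i)/(\eta n)$ and variance at most $C_L\|A_i\|_F^2=O(1/n)$. The function $\varphi$ is increasing and $1$-Lipschitz on $[0,\infty)$. So taking expectations in \eqref{eq:SM} gives
\[
\E'\varphi(\Tr\mathcal R)\le\frac qN+\frac{3\epsilon'q}{\eta n}+o(1).
\]
By concentration, the left side is $\varphi(\E'\Tr\mathcal R)+o(1)$. Also $q/N\to\varphi(h)$. Taking $\epsilon'$ small completes the proof.
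\end{proof}

\end{document}
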